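\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QF}{\mathsf{QF}}
\newcommand{\CW}{\mathsf{CW}}
\newcommand{\RW}{\mathsf{RW}}
\newcommand{\BL}{\mathsf{BL}}
\newcommand{\proTo}{\nrightarrow}

\title{Axioms for Graph Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Courcelle asked in 2005 when the equational theory of a set of graph
  operations, such as disjoint union, complementation and relabelling, can be
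  axiomatized finitely or in some finitary way. We give an answer for
  vertex-labelled simple graphs. The bilinear products that generate the graphs
  of rank-width at most $k$ have a finite basis of identities, for every $k$. We
  deduce that the identities of any finite set of quantifier-free operations
  follow from finitely many identities of a larger such set. The enlargement is
  needed: the clique-width operations on $k\geq3$ labels have no finite basis,
  and it is undecidable whether a given set of operations has one. The positive
  results rest on
  a theorem that connects any two branch decompositions of a connectivity
  function without raising the width.
\end{abstract}

\section{Introduction}

Much of structural graph theory can be phrased as algebra. One fixes a finite
stock of operations that combine and modify labelled graphs, and studies the
graphs denoted by terms. Treewidth, clique-width and rank-width all arise in
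this way \cite{CE,CO,CK}. A graph is usually denoted by many terms, and one
would like a list of laws that accounts for all the coincidences.

For the operations behind treewidth, Bauderon and Courcelle found a complete but
infinite list \cite{BC}. Finite lists were later found for treewidth two
\cite{CP,DP} and three \cite{DHP}, and Kalampakas has recently studied
derivations of bounded width between graph expressions \cite{Kal}. For dense
graphs there is the prop of Chantawibul and Soboci\'nski \cite{CS}, which is
related to rank-width in \cite{DS} but has interfaces of every size. Bounding
the interfaces is the real difficulty. The obvious way to compare two terms is
to take the graph completely apart, and this needs as many labels as there are
vertices.

Courcelle posed the general question as Problem 103 of the RTA list of open
problems \cite{RTA}. Given operations like disjoint union, edge complement and
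quantifier-free definable transformations, when can their equational theory be
axiomatized by finitely many rules, or by infinitely many rules with a finitary
description? The problem is stated informally. We read it as concerning finite
sets of operations on vertex-labelled simple graphs, and we prove four results.
\begin{itemize}[noitemsep]
  \item For every $k$, the operations of Courcelle and Kant\'e for rank-width
    $k$ have a finite basis of identities (Theorem~\ref{thm:basis}).
  \item A finitary description always exists. All identities among
    quantifier-free operations on $k$ labels follow from finitely many
    identities on $2^{k+1}$ labels (Theorem~\ref{thm:qf}).\footnote{Every
    computable algebra has a finite specification if arbitrary hidden functions
    are allowed \cite{BT}. Here the auxiliary operations are again
    quantifier-free graph operations, and identities with variables are
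    covered.}
  \item For every $k\geq3$, the clique-width operations on $k$ labels have no
    finite basis, even for equations between closed terms
    (Theorem~\ref{thm:cw}).
  \item No algorithm decides whether a given finite set of operations has a
    finite basis (Theorem~\ref{thm:undec}).
\end{itemize}

Bilinear products can be described in the language of open systems. Decorated cospans
\cite{Fong,BCV} were recast by Patterson as a double Grothendieck construction
\cite{Pat}. In that form the feet of a cospan may carry decorations of their
own, and the cospans are objects of a category, so that they can be compared by
universal properties. Both features have counterparts here. Label sets can be seen as decorations on the
feet, which places linear and nonlinear graph operations in one double category
(Section~\ref{sec:ops}). Every cut of a term has a universal interface, which
shows that all terms with the same parse tree are provably equal. What remains
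is to change the tree. This is done by a combinatorial result about arbitrary
connectivity functions (Theorem~\ref{thm:connect}), the main technical step of
Section~\ref{sec:basis}. The negative results are in Section~\ref{sec:negative}.

We use many-sorted equational logic. An \define{identity} is a pair of terms of
the same sort, possibly with variables. It is \define{valid} if its sides give
isomorphic labelled graphs whenever labelled graphs are assigned to the
variables. It \define{follows from} a set of identities if one side can be
turned into the other by repeatedly replacing a subterm that is an instance of
one side of a member of the set by the same instance of the other side. A
\define{finite basis} for a signature is a finite set of valid identities from
which all its valid identities follow.

\section{Graph Operations as Decorated Cospans}
\label{sec:ops}

This section gives two descriptions of what a term does. The first is
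combinatorial and applies to all quantifier-free operations. The second is
linear and applies to the operations for which we will find a finite basis.

\subsection{Quantifier-Free Operations and Their Identities}

Graphs are finite, simple and undirected. For a finite nonempty set $P$, a
\define{$P$-graph} is a graph with a label in $P$ on each vertex. Isomorphisms
preserve labels. We write $[k]=\{1,\dots,k\}$.

\begin{definition}
  The signature $\QF_k$ has the nonempty subsets of $[k]$ as sorts, and the
  following operations.
  \begin{itemize}[noitemsep]
    \item Constants of each sort: the empty graph and the one-vertex graphs.
    \item Disjoint union $\oplus$, from sorts $P$ and $P'$ to sort $P\cup P'$.
    \item A unary operation from $P$ to $P'$ for each partial function
      $\rho\colon P\rightharpoonup P'$ and family of functions
      $\varphi_{ab}=\varphi_{ba}\colon\{0,1\}\to\{0,1\}$, where
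      $a,b\in\operatorname{dom}\rho$. It deletes the vertices whose labels are
      outside $\operatorname{dom}\rho$, replaces the adjacency bit $e$ of any two
      remaining vertices labelled $a,b$ by $\varphi_{ab}(e)$, and then applies
      $\rho$ to the labels.
  \end{itemize}
  A \define{quantifier-free signature} consists of finitely many label sets and
  finitely many operations between them, each defined, up to the names of the
  labels, by a term of some $\QF_k$.
\end{definition}

The unary operations are exactly those given by quantifier-free formulas in the
labels and the edge relation. The \define{clique-width signature} $\CW_k$ has the
single sort $[k]$, the constants, $\oplus$, the relabellings, and for $a\neq b$
the operation $\eta_{ab}$ that adds all edges between labels $a$ and $b$.

Let $t$ be a term of $\QF_k$. A \define{slot} of $t$ is either an occurrence of a
one-vertex constant, or an occurrence of a variable $x$ together with a label $a$
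in the sort of $x$. We discard the slots that are deleted on the way to the root.
The \define{origin} of a slot is the symbol $\bullet$ in the first case and the
pair $(x,a)$ in the second. Tracing slots up to the root gives each an output
label. It also gives each pair of slots $s,s'$ a function
$\theta_{ss'}\colon\{0,1\}\to\{0,1\}$, which is constant if $s$ and $s'$ come
from different leaves. We allow $s=s'$ for the slots of variables. The slots,
with their origins, output labels and functions $\theta$, form the
\define{pattern} of $t$.

The pattern determines the value of $t$ under an assignment $\sigma$. There is
one vertex for each constant slot, and a vertex $(s,v)$ for each slot $s$ of
origin $(x,a)$ and vertex $v$ of $\sigma(x)$ labelled $a$. Two vertices from the
same leaf have adjacency $\theta_{ss'}(e)$, where $e$ is their adjacency in
$\sigma(x)$. Two vertices from different leaves have the constant value of
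$\theta_{ss'}$ as their adjacency.

\begin{proposition}\label{prop:pattern}
  An identity $t=t'$ is valid if and only if there is a bijection $\pi$ between
  the slots of $t$ and of $t'$ that preserves origins, output labels and the
  functions $\theta$. In that case $(s,v)\mapsto(\pi s,v)$ is an isomorphism
  between the values under every assignment.
\end{proposition}
\begin{proof}
  Sufficiency and the last statement follow from the description of the values.
  Suppose the identity is valid, and that each side has at most $q$ slots. For
  each variable $x$ take a graph $H_x$ with $n$ vertices of each label, in which
  any two disjoint sets of at least $n/(3\,q!)$ vertices have both an edge and a
  non-edge between them. For large $n$ a random graph will do, since the
  probability of failure is at most $4^{kn}\cdot2^{1-(n/(3\,q!))^2}$. List the
  vertices of all the $H_x$ as $v_1,v_2,\dots$, and obtain $\sigma$ by replacing
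  each $v_i$ with $(q+1)^i$ pairwise non-adjacent copies.

  Each value is partitioned into blocks: one of size $(q+1)^i$ for each $v_i$ and
  each slot of the matching origin, and one of size $1$ for each constant slot.
  Call two vertices twins if transposing them is an automorphism. This is an
  equivalence relation, and each block lies within one class. The digits of the
  size of a class in base $q+1$ count its blocks of each size. So, after
  composing with permutations of the classes, an isomorphism between the two
  values carries blocks onto blocks.

  We obtain a bijection between the constant slots and, for each vertex $v$ of
  $H_x$ labelled $a$, a bijection $\pi_v$ between the slots of origin $(x,a)$. For
  each origin choose a bijection that equals $\pi_v$ for at least $n/q!$ vertices
  $v$, and call those vertices good. The chosen bijections together form $\pi$,
  which preserves origins and output labels.

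  If $s,s'$ have origins $(x,a)$ and $(x,a')$, then for each $e\in\{0,1\}$ there
  are distinct good vertices of $H_x$ with labels $a,a'$ and adjacency $e$.
  Comparing their blocks in the two values gives
  $\theta_{ss'}(e)=\theta_{\pi s\,\pi s'}(e)$. For all other pairs of slots both
  functions are constant, and one comparison of blocks suffices.
\end{proof}

\subsection{Double Category of Label Spaces}

Let $\mathsf{A}$ be a category with pushouts and
$F\colon\mathbb{C}\mathsf{sp}(\mathsf{A})\to\mathbb{S}\mathsf{pan}(\mathbf{Cat})$
a lax double functor. The double Grothendieck construction \cite{CLPS} yields a
double category of decorated cospans \cite[\S\S3.1--3.2]{Pat}. Its objects are
objects $a$ of $\mathsf{A}$ decorated by an object of $F(a)$. Its proarrows are
cospans $m$ decorated by an object of the apex of $F(m)$ lying over the
decorations of the feet. They compose by pushout and the laxators of $F$.

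Write $\F$ for the field with two elements, and take $\mathsf{A}$ to be the
opposite of the category of finite-dimensional $\F$-vector spaces. A cospan in
$\mathsf{A}$ is a span $V\xleftarrow{l}Z\xrightarrow{r}V'$ of linear maps. Let
$F(V)$ be the set of subsets of $V$, ordered by reverse inclusion. Decorate the
span by the triples $(P,\omega,P')$ in which
\[
  P\subseteq V,\qquad P'\subseteq V',\qquad l^{-1}(P)\subseteq r^{-1}(P'),
\]
and $\omega$ is an alternating bilinear form on $Z$. Triples with the same form
are ordered componentwise. Linear maps act by taking preimages and pulling back
forms. The laxator sends $(P,\omega,P')$ and $(P',\omega',P'')$ to
$(P,\pi_1^*\omega+\pi_2^*\omega',P'')$ on the pullback $Z\times_{V'}Z'$, and the
unitor sends $P$ to $(P,0,P)$. The axioms for a lax double functor hold because
pullback is functorial and additive, and addition is associative and unital.

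We need only a part of the resulting double category. A \define{label space} is
an object $(V,P)$ with $P$ spanning $V$; we denote it by $P$. Read in the
direction of linear maps, its arrows are the linear maps that send labels to
labels. A \define{scheme} $P\proTo P'$ is a proarrow whose left leg is an
identity. Thus it is a pair $(h,\omega)$ of an arrow $h\colon P\to P'$ and an
alternating form on $V$. Schemes compose by
\begin{equation}\label{eq:comp}
  (h,\omega)\odot(h',\omega')=(h'h,\ \omega+h^*\omega').
\end{equation}
A cell from $(h,\omega)$ to $(h',\omega')$, again read in the direction of linear
maps, is a pair of arrows $g_0,g$ with $gh=h'g_0$ and $\omega=g_0^*\omega'$. Label
spaces have sums $(V\oplus V',P\cup P')$, and schemes are summed componentwise.

A $P$-graph with vertex set $X$ is the same as a scheme $(\F^X,X)\proTo P$, given
by its labelling and its adjacency matrix. So a scheme
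$(h,\omega)\colon P_1\oplus\dots\oplus P_n\proTo P$ whose form vanishes on each
summand acts on graphs by composition. It takes the disjoint union of $n$ graphs,
joins vertices from different graphs when $\omega$ equals $1$ on their labels,
and relabels by $h$. For $n=1$ we call this a \define{linear relabelling}, and for
$n=2$ a \define{bilinear product} $\otimes$.

\begin{definition}
  Let $k\geq1$. The signature $\BL_k$ has the nonempty subsets of $\F^k$ as
  sorts, each regarded as a label space in its span. Its operations are the
  constants, linear relabellings and bilinear products. The \define{rank-width
  signature} $\RW_k$ is the part of $\BL_k$ on the sorts
  $\F^0\subset\F^1\subset\dots\subset\F^k$.
\end{definition}

Apart from the inclusion of the empty graph and the zero space, $\RW_k$ consists
of the operations of Courcelle and Kant\'e. They proved that the closed terms
denote exactly the graphs of rank-width at most $k$ \cite{CK}. The larger
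signature $\BL_k$ has sorts consisting of basis vectors, and between these every
relabelling is linear and every relation is bilinear. It therefore contains
Wanke's NLC products on $k$ labels \cite{Wanke}.

Both signatures are quantifier-free. Identify $\F^k$ with $[2^k]$ so that the
standard basis becomes $[k]$. A product is then defined in $\QF_{2^{k+1}}$ by
adding $2^k$ to the labels of the second argument, taking the disjoint union, and
applying one unary operation.

A term of $\BL_k$ is \define{multilinear} if it has no constants and no repeated
variables. If its variables $x_e$, $e\in E$, have sorts $P_e$, then composing its
operations gives a scheme $\bigoplus_eP_e\proTo P$, its \define{generic value}. The
term acts on graphs as this scheme does. Hence two multilinear terms with the
same variables and generic value form a valid identity.

\section{Bilinear Products as a Finitely Based Algebra}
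\label{sec:basis}

Two terms can have the same value for two reasons. They may cut a graph in the
same places but record the interfaces differently, or they may cut it in
different places. A universal property disposes of the first possibility, and
most of the work goes into the second. We use the language of connectivity
functions and branch decompositions, which is recalled in
Appendix~\ref{app:branch}.

\begin{theorem}\label{thm:basis}
  For every $k\geq1$, each of the signatures $\RW_k$ and $\BL_k$ has a finite
  basis.
\end{theorem}

In particular, the algebra of graphs denoted by closed terms of $\RW_k$ is the
initial model of finitely many identities. In this sense the graphs of rank-width
at most $k$ are finitely presented.

Fix either signature. As axioms we take all valid identities with at most $M$
symbols, where $M$ is large enough in terms of $k$. There are finitely many up to
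renaming variables. Terms are \define{provably equal} if their equality follows
from these axioms.

\subsection{Terms with the Same Tree}

\begin{lemma}\label{lem:multi}
  To prove Theorem~\ref{thm:basis}, it suffices to show that multilinear terms
  with the same variables and generic value are provably equal.
\end{lemma}
\begin{proof}
  Consider a valid identity. A product with the empty graph is a linear
  relabelling of the other argument, and a relabelling of the empty graph is
  empty. So each side is provably equal to the empty constant or to a term
  without empty constants. If one side is empty, then the other has no slots and
  is empty too. Otherwise, rewrite each one-vertex constant as a linear
  relabelling of the one-vertex graph of sort $\F^1$ labelled $1$.

  Take $\pi$ as in Proposition~\ref{prop:pattern}. Here $\theta_{ss'}$ is the
  identity function when $s,s'$ come from the same occurrence of a variable, and
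  is constant otherwise. So $\pi$ matches the leaves of the two sides, preserving
  the symbols on them. Replace each matched pair by a fresh variable. The two
  multilinear terms so obtained have generic values that agree on the slots. The
  slots span the spaces at the leaves, so the generic values are equal. The given
  identity is an instance of this multilinear one.
\end{proof}

A multilinear term is \define{standard} if one linear relabelling is applied to
each variable and there are no others. Every multilinear term is provably equal
to a standard one, by merging relabellings and absorbing them into products.

Fix variables $x_e$ for $e\in E$, with sorts $(V_e,P_e)$ and $|E|\geq2$, and a
generic value $(h,\omega)$ with target $(V,P)$. For $D\subseteq E$ put
$V_D=\bigoplus_{e\in D}V_e$ and
\[
  W_D=V_D/K_D,\qquad
  K_D=\{v\in V_D: h(v)=0,\ \omega(v,V_{E\setminus D})=0\}.
\]
Adjoin a root $r$ to obtain $E^+=E\cup\{r\}$, and let $V_r$ be the dual of $V$.
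Extend $\omega$ to an alternating form by setting $\omega(v,\xi)=\xi(h(v))$ for
$v\in V_E$ and $\xi\in V_r$, and letting it vanish on $V_r$. Let $f(D)$ be the
rank of $\omega$ on $V_D\times V_{E^+\setminus D}$. Then $f$ is a connectivity
function on $E^+$, and $f(D)=\dim W_D$ for $D\subseteq E$.

The sets of variables of the subterms of a standard term form a hierarchy on $E$.
Together with $\{r\}$ it is a branch decomposition of $E^+$, which we call the
\define{tree} of the term.

\begin{lemma}\label{lem:tree}
  The trees of the standard terms with generic value $(h,\omega)$ are exactly the
  branch decompositions of $f$ of width at most $k$. Two such terms with the same
  tree are provably equal.
\end{lemma}
\begin{proof}
  For nonempty $D\subsetneq E$ with $f(D)\leq k$, make $W_D$ a label space. For
  $\RW_k$ its labels are all its vectors, and for $\BL_k$ they are the images of
  the $P_e$ with $e\in D$. Fix an isomorphism of this label space with a sort.

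  Given a decomposition $T$ of width at most $k$, we build a \define{canonical
  term} with tree $T$. At a leaf use the projection $V_e\to W_{\{e\}}$. Where $D$
  splits into $D_1$ and $D_2$, use the product whose form on
  $W_{D_1}\times W_{D_2}$ is induced by $\omega$, and whose relabellings
  $W_{D_i}\to W_D$ are induced by inclusion. These are well defined because
  $\omega(K_{D_1},V_{D_2})=\omega(K_{D_2},V_{D_1})=0$ and $K_{D_i}\subseteq K_D$.
  When $D=E$, use instead the relabellings $W_{D_i}\to V$ induced by $h$. By
  \eqref{eq:comp}, the generic value is $(h,\omega)$.

  Conversely, let $t$ be a standard term with this generic value. Let $t_D$ be its
  largest subterm with variables $D$, and $h_D$ the linear map in the generic
  value of $t_D$. By \eqref{eq:comp}, both $h(v)$ and
  $\omega(v,V_{E\setminus D})$ depend on $v\in V_D$ only through $h_D(v)$. So
  $\ker h_D\subseteq K_D$, and there is a unique surjection
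  $\operatorname{im}h_D\to W_D$ commuting with the maps from $V_D$. This is the
  universal property of $W_D$. It shows that $f(D)\leq k$, so the tree of $t$ has
  width at most $k$.

  It remains to show that $t$ is provably equal to the canonical term with its
  tree. The order of the arguments of products is immaterial, by axioms of the
  form $x\otimes y=y\otimes'x$. Suppose two standard terms $s,s'$ with the same
  tree are related by arrows $g_D$ from the sort of $s_D$ to that of $s'_D$, where
  $g_E$ is the identity and the arrows form a cell at each node. Explicitly, this
  means that the identities
  \[
    g_{\{e\}}(s_{\{e\}})=s'_{\{e\}},\qquad
    g_D(x\otimes_Dy)=g_{D_1}(x)\otimes'_Dg_{D_2}(y)
  \]
  hold at the level of schemes. They are then axioms. Induction from the leaves
  shows that $g_D(s_D)$ is provably equal to $s'_D$, and hence $s$ to $s'$.

  Now let $s$ be obtained from $t$ by shrinking the sort at each $D\neq E$ to
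  $\operatorname{im}h_D$, labelled in the same manner as $W_D$ and identified with
  a sort, and restricting the operations. The inclusions relate $s$ to $t$. The
  surjections $\operatorname{im}h_D\to W_D$ relate $s$ to the canonical term: the
  equations for a cell can be checked after precomposing with the surjections
  from the $V_{D_i}$, where both sides are induced by $h$, $\omega$ and the
  inclusions.
\end{proof}

\subsection{Connecting Branch Decompositions}

In this subsection $f$ is any connectivity function on a finite set $X$, and all
decompositions have width at most $k$. Two decompositions are \define{adjacent}
if they display a common set $D$ with $|D|\geq2$ and $|\overline{D}|\geq2$.

\begin{theorem}\label{thm:connect}
  There is a number $N(k)$, depending only on $k$, such that if $|X|>N(k)$ then
  any two branch decompositions of $f$ of width at most $k$ are joined by a chain
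  of at most five adjacencies between such decompositions.
\end{theorem}

We will move both decompositions to ones that display the same minimum cut.
Intersecting a decomposition with a minimum cut is a classical device
\cite{RS,GGW}. Normally it controls only one of the two traces of a displayed
set. The first lemma gives a condition under which it controls both.

\begin{lemma}\label{lem:exchange}
  Let $T$ display sets $A\subseteq B$, and let $U\subseteq X$. Suppose that
  $\Lambda=U\cap A$ and $\Lambda'=U\setminus B$ have at least two elements each,
  and that $f(Z)\geq f(U)$ for every $Z\subseteq U$ containing $\Lambda$ or
  $\Lambda'$. Let $Y$ minimize $f$ among the sets that contain $\Lambda$ and avoid
  $\Lambda'$. Then two adjacencies join $T$ to a decomposition displaying $Y$.
\end{lemma}
\begin{proof}
  Since $A$ contains $\Lambda$ and avoids $\Lambda'$, we have $f(Y)\leq k$. For
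  any set $Z$, submodularity and \eqref{eq:posi} give the following.
  \begin{enumerate}[(a),noitemsep]
    \item If $Z$ avoids $\Lambda'$, then $f(Z\cup Y)\geq f(Y)$, so
      $f(Z\cap Y)\leq f(Z)$.
    \item If $Z$ avoids $\Lambda$, then $f(Y\setminus Z)\geq f(Y)$, so
      $f(Z\setminus Y)\leq f(Z)$.
    \item If $Z$ avoids $\Lambda$ or $\Lambda'$, then $f(U\setminus Z)\geq f(U)$,
      so $f(Z\setminus U)\leq f(Z)$.
  \end{enumerate}
  If $Z\subseteq A$, then $Z\cap U\subseteq\Lambda\subseteq Y$. So
  $Z\setminus Y=(Z\setminus U)\setminus Y$, and (c) followed by (b) gives
  $f(Z\setminus Y)\leq f(Z)$. If $Z\subseteq\overline{B}$, then
  $Z\cap U\subseteq\Lambda'$ avoids $Y$. So $Z\cap Y=(Z\setminus U)\cap Y$, and (c)
  followed by (a) gives $f(Z\cap Y)\leq f(Z)$. Together with (a) and (b), this
  shows that
  \begin{align*}
    f(Z\cap Y)&\leq f(Z) &&\text{if $Z\subseteq B$ or $Z\subseteq\overline{B}$},\\
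    f(Z\setminus Y)&\leq f(Z) &&\text{if $Z\subseteq A$ or $Z\subseteq\overline{A}$}.
  \end{align*}

  Write $T_S$ for the hierarchy of $T$ on a displayed set $S$. Define $T_1$ by
  keeping $T_{\overline{A}}$ and using on $A$ the join of the traces of $T_A$ on
  $A\cap Y$ and $A\setminus Y$. Define $T_2$ by using on $Y$ the join of the traces
  of $T_B$ and $T_{\overline{B}}$, and on $\overline{Y}$ the join of the traces of
  $T_A$ and $T_{\overline{A}}$. By the two inequalities, $T_1$ and $T_2$ have width
  at most $k$.

  Both $T$ and $T_1$ display $A$. Both $T_1$ and $T_2$ display $A\cap Y$, since $A$
  is a member of $T_B$. Each of these sets contains $\Lambda$ and avoids
  $\Lambda'$, so it witnesses an adjacency.
\end{proof}

The next lemma finds a set of bounded connectivity that two given decompositions
traverse at nearly the same pace.

\begin{lemma}\label{lem:band}
  Fix $n\geq2$. If $|X|$ is large enough in terms of $n$ and $k$, then for any two
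  decompositions $T,T'$ there are chains $A_0\subset\dots\subset A_n$ and
  $A'_0\subset\dots\subset A'_n$ displayed by $T$ and $T'$ respectively, a set $S$
  with $f(S)\leq4k$, and elements $e_1,\dots,e_n\in S$, such that
  \begin{enumerate}[(i),noitemsep]
    \item $e_i\in A_j$ if and only if $i\leq j$, and likewise for $A'_j$;
    \item $S\cap A_j\subseteq A'_{j+1}$ and $S\cap A'_j\subseteq A_{j+1}$ for $j<n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We first arrange (i), by the argument used to find agreement subtrees
  \cite{SS}. Let $L\subseteq X$. A displayed set containing $p\geq2$ elements of
  $L$ has a displayed subset containing fewer than $p$, but at least $p/2$, of
  them. Starting from the complement of a singleton, we find that if $L$ is large
  then there is a long chain of displayed sets whose successive differences all
  meet $L$.

  Apply this to $T$ with $L=X$, and pick one element from each difference. Apply
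  it to $T'$ with $L$ the set of picked elements, and again pick one element of $L$
  from each difference. The two chains induce two linear orders on the final
  elements. By the Erd\H{o}s--Szekeres theorem these agree or are opposite on a
  large subset. In the second case, replace the sets in the second chain by their
  complements. Passing to subchains gives (i), for chains as long as we please.

  For $i<j$ put $U_{ij}=(A_j\setminus A_i)\cap(A'_j\setminus A'_i)$. This is an
  intersection of four displayed sets, so $f(U_{ij})\leq4k$. By Ramsey's theorem we
  may pass to $n+1$ indices for which all $f(U_{ij})$ have the same value $c$.
  After renumbering, (i) still holds. For $1\leq j<n$ let
  \[
    S_j=U_{0,2}\cup U_{1,3}\cup\dots\cup U_{j-1,j+1},\qquad S=S_{n-1}.
  \]
  Since $U_{j,j+1}\subseteq S_j\subseteq A_{j+1}\cap A'_{j+1}$, we have
  $S_j\cap U_{j,j+2}=U_{j,j+1}$. Submodularity gives $f(S_{j+1})\leq f(S_j)+c-c$,
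  whence $f(S)\leq c\leq4k$. Each $e_i$ lies in $U_{i-1,i}\subseteq S$. Finally,
  if an element of $U_{i-1,i+1}$ lies in $A_j$, then $i\leq j$, so it lies in
  $A'_{i+1}\subseteq A'_{j+1}$. This and the symmetric statement give (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connect}]
  Apply Lemma~\ref{lem:band} with $n=(4k+8)4^{4k}$. Let $\mu(Z)$ count the $e_i$ in
  $Z$. Choose $U\subseteq S$ to maximize $\mu(U)4^{-f(U)}$, and put $m=\mu(U)$.
  Comparison with $S$ shows that $m\geq4k+8$. By maximality,
  \begin{equation}\label{eq:robust}
    f(Z)\geq f(U)\quad\text{whenever $Z\subseteq U$ and $\mu(Z)>m/4$.}
  \end{equation}

  Let $i_1<\dots<i_m$ be the indices of the $e_i$ in $U$. Put $C_j=A_{i_j}$ for even
  $j$ and $C_j=A'_{i_j}$ for odd $j$. By (ii) the sets $U\cap C_j$ increase with $j$,
  and by (i) we have $\mu(U\cap C_j)=j$. Let $p=\lfloor m/2\rfloor$. For
  $0\leq j\leq k+1$, let $\kappa_j$ be the minimum of $f$ over the sets that contain
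  $U\cap C_{p-j}$ and avoid $U\setminus C_{p+j}$. These constraints weaken as $j$
  grows, and $C_p$ satisfies them for $j=0$. So
  \[
    k\geq\kappa_0\geq\kappa_1\geq\dots\geq\kappa_{k+1}\geq0,
  \]
  and $\kappa_j=\kappa_{j+1}$ for some $j\leq k$. A minimizer $Y$ for $j$ is then also
  a minimizer for $j+1$.

  One of $T,T'$ displays $C_{p-j}\subseteq C_{p+j}$, and the other displays
  $C_{p-j-1}\subseteq C_{p+j+1}$. In both cases the sets $\Lambda$ and $\Lambda'$ of
  Lemma~\ref{lem:exchange} contain at least $p-k-1>m/4\geq2$ of the $e_i$. By
  \eqref{eq:robust}, the lemma applies to both decompositions, with the same $U$
  and $Y$. The two decompositions that it produces both display $Y$, so they are
  adjacent.
\end{proof}

\subsection{Proof of the Finite Basis Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
  By Lemma~\ref{lem:multi}, we must show that standard terms $t,t'$ with the same
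  variables $(x_e)_{e\in E}$ and generic value $(h,\omega)$ are provably equal. We
  use induction on $|E|$, and may assume $N(k)\geq2$. If $|E^+|\leq N(k)$, both
  terms have size bounded in terms of $k$, so $t=t'$ is an axiom.

  Otherwise, by Theorem~\ref{thm:connect} and Lemma~\ref{lem:tree}, we may assume
  that $t,t'$ are the canonical terms of adjacent trees. These display a common set
  $D\subsetneq E$ with $|D|\geq2$. So $t=c(t_D)$ and $t'=c'(t'_D)$, where $c(y)$ and
  $c'(y)$ are multilinear terms with a fresh variable $y$ of sort $W_D$.

  Both $t_D$ and $t'_D$ have as generic value the projection $V_D\to W_D$ with the
  restriction of $\omega$. The generic values of $c(y)$ and $c'(y)$ agree after
  composition with this scheme. As the projection is surjective, \eqref{eq:comp}
  shows that they are equal. The two pairs of terms have $|D|$ and $|E|-|D|+1$
  variables, both fewer than $|E|$. By induction each pair is provably equal, and
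  so are $t$ and $t'$.
\end{proof}

\subsection{Application: Arbitrary Quantifier-Free Operations}

General quantifier-free operations can alter the edges inside an argument, which
bilinear products never do. But such alterations can be pushed down to the
leaves of a term, and the rest of the term is then built from products whose
sorts consist of basis vectors. This is where arbitrary label sets
are needed.

\begin{theorem}\label{thm:qf}
  For every $k\geq1$, there is a finite set of valid identities of
  $\QF_{2^{k+1}}$ from which every valid identity of $\QF_k$ follows.
\end{theorem}
\begin{proof}
  Regard the operations of $\BL_k$ as terms of $\QF_{2^{k+1}}$, as in
  Section~\ref{sec:ops}. Call a product \emph{basic} if its three sorts are subsets
  of $[k]$. It is given by two arbitrary relabellings $g_1,g_2$ and an arbitrary
  $\{0,1\}$-matrix $R$. We take as axioms a finite basis of $\BL_k$ and the
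  following valid identities, in which $u=(\rho,\varphi)$ is a unary operation of
  $\QF_k$. There are finitely many of each kind.
  \begin{enumerate}[(a)]
    \item Disjoint union is a basic product. Unary operations of $\QF_k$ are
      closed under composition, include the identities, and take constants to
      constants.
    \item For a basic product, $u(x\otimes y)=u_1(x)\otimes'u_2(y)$. Here $u_i$
      deletes the labels $a$ with $g_i(a)\notin\operatorname{dom}\rho$, applies
      $\varphi_{g_i(a)g_i(b)}$ to the adjacencies, and keeps the labels. The basic
      product $\otimes'$ has matrix $\varphi_{g_1(a)g_2(b)}(R_{ab})$ and
      relabellings $\rho g_i$, extended arbitrarily to the deleted labels.
    \item Link $a,b\in\operatorname{dom}\rho$ when $\varphi_{ab}$ is not constant.
      For each connected component $C$, the \emph{piece} $x[C,\varphi|_C]$ is the
      term of sort $C$ that keeps the vertices of $x$ with labels in $C$ and applies
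      $\varphi$ to them. The adjacencies between different pieces depend only on
      labels. So $u(x)$ equals an iterated basic product of its pieces, relabelled
      by $\rho$, or the empty graph if there are no pieces.
  \end{enumerate}

  Let $t=t'$ be a valid identity of $\QF_k$. By (a)--(c), we may rewrite $t$ as
  $s(p_1,\dots,p_n)$, where the $p_i$ are pieces and $s(z_1,\dots,z_n)$ is a term of
  $\BL_k$ in which each variable occurs once. Rewrite $t'$ likewise as
  $s'(p'_1,\dots,p'_{n'})$.

  Take a bijection $\pi$ between the slots of the rewritten terms, as in
  Proposition~\ref{prop:pattern}. Among the slots of variables, those of the
  individual pieces are the connected components of the relation that
  $\theta$ is not constant. So $\pi$ matches pieces with pieces. A piece is
  determined as a term by the origins of its slots and the functions $\theta$
  between them. After renumbering, we therefore have $n=n'$ and $p_i=p'_i$.

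  Since $\pi$ also preserves the constant slots, the output labels and the
  adjacencies between different leaves, it is an isomorphism between the patterns
  of $s$ and $s'$. Thus $s=s'$ is valid, and follows from the basis of $\BL_k$.
  Substituting the $p_i$ for the $z_i$ completes the derivation.
\end{proof}

\begin{corollary}
  Every quantifier-free signature $\Sigma$ is contained in a quantifier-free
  signature having a finite set of valid identities from which all valid
  identities of $\Sigma$ follow.
\end{corollary}
\begin{proof}
  Name the labels so that the sorts of $\Sigma$ are distinct sorts of some $\QF_k$
  and its operations are defined by terms of $\QF_k$. Adjoin $\QF_{2^{k+1}}$ to
  $\Sigma$, and add the defining identities to those of Theorem~\ref{thm:qf}.
\end{proof}

\section{Signatures Without a Finite Basis}
\label{sec:negative}

The proof of Theorem~\ref{thm:basis} depends on the fact that a tree is the tree
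of a term as soon as each of its cuts is small. For clique-width this fails. Two
halves of a graph may each be cheap to build, while joining them needs separate
labels on the two sides.

\subsection{Clique-Width Operations}

Three is the least number of labels with which these operations produce a graph
other than a cograph \cite{CO}. From that point on, they have no finite basis.

\begin{theorem}\label{thm:cw}
  Let $k\geq3$. No finite set of valid identities of $\CW_k$ implies all valid
  identities between closed terms of $\CW_k$.
\end{theorem}

Let $m$ be large. Let $G$ have \emph{path vertices} $x_1,\dots,x_m$, any two of
which are adjacent unless they are consecutive. Add a vertex $x_0$ with the same
neighbours as $x_1$. Label the path vertices periodically by $1,\dots,k-2$, and
give $x_0$ the label of $x_1$. The complement of $G$ is a triangle with a tail, so
every automorphism fixes $x_2,\dots,x_m$.

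We can build $G$ by sweeping along the path in either direction, treating
$x_0\oplus x_1$ as one vertex. The most recent vertex has label $k-1$, and the
earlier ones have their final labels. Add the next vertex with label $k$ and join
it to the labels $1,\dots,k-2$. Then change $k-1$ to the appropriate final label,
and $k$ to $k-1$. At the end, give the last vertex its final label. We show that
these two terms cannot be connected by small steps.

In a closed term, the \define{depth} of a vertex is the number of unions above it
whose arguments both denote nonempty graphs. Let $L$ and $R$ consist of the first
and the last $k$ path vertices. For a term $t$ denoting $G$, let $\delta(t)$ be the
least depth of a vertex in $R$. Put $C=2k^2$.

\begin{lemma}\label{lem:gap}
  If $m\geq2C+2$, every closed term $t$ of $\CW_k$ denoting $G$ satisfies
  $\delta(t)\leq C+2$ or $\delta(t)\geq m/C-2$.
\end{lemma}
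\begin{proof}
  We ignore $x_0$ except when counting depths. Let $D$ be the set of path vertices
  of a subterm. Vertices with the same label in that subterm have the same final
  label and the same neighbours outside $D$.

  A \emph{run} of $D$ is a maximal set of consecutive vertices, and it is
  \emph{long} if it has at least $k$ vertices. An end of a run is \emph{exposed} if
  it is consecutive to a vertex outside $D$. At most two exposed ends have the same
  label, since they share a non-neighbour outside $D$. So $D$ has at most $2k$ runs.
  Call $D$ \emph{large} if $|D|>C$; then it has a long run. The inner vertices of a
  long run carry at least $k-2$ labels, by their final labels. None of these is the
  label of an exposed end, since inner vertices are adjacent to all path vertices
  outside $D$.

  Now consider a union whose arguments have nonempty sets $D_1,D_2$. We claim that
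  no label on a long run of $D_1$ occurs in $D_2$. Suppose that $s$ in such a run and
  $s'\in D_2$ have the same label. No later operation can join them, so they are
  consecutive. The other vertex $v$ consecutive to $s$ lies in the run, and is
  adjacent to $s'$. The edge $vs'$ is created by a later operation, which also
  creates $vs$. This contradiction proves the claim, which has two consequences.

  First, $D_1$ and $D_2$ are not both large. Otherwise their long runs would use
  $2(k-1)>k$ labels.

  Second, if $D_1$ is large and $|D_1|\leq m-2$, then it contains exactly one of $L$
  and $R$. Indeed, $D_2$ needs a label, so the long runs of $D_1$ use at most $k-1$.
  Hence all their exposed ends have the same label, and are consecutive to the same
  outside vertex. No long run can then have two exposed ends, so each contains $L$
  or $R$. If both occurred, only one path vertex would lie outside $D_1$.

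  By the first consequence, the large sets of subterms form a chain
  $D^0\subset\dots\subset D^\ell$ ending with all path vertices. We have
  $|D^0|\leq2C$, and each step adds at most $C$ vertices, so $\ell\geq m/C-2$. If
  $R\subseteq D^0$, every vertex of $R$ has depth at least $\ell$.

  Otherwise $L\subseteq D^0$. Let $D^j$ be the last set in the chain with at most
  $m-2$ elements. It contains $L$, so it misses some $y\in R$. At most $C+2$ vertices
  of $G$ lie outside $D^j$. The unions counted by the depth of $y$ add disjoint
  nonempty sets to $y$, one of which contains $D^j$. So $y$ has depth at most $C+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
  Take finitely many valid identities, with at most $N$ unions on each side. No
  operation deletes vertices, so the two sides of each have the same variables,
  and rewriting a closed term gives a closed term.

  Consider one rewriting step. The isomorphism of Proposition~\ref{prop:pattern}
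  sends each vertex in a copy of a substituted subterm to the same vertex in a copy
  of that subterm, and vertex constants of the identity to vertex constants.
  Extended by the identity on the context, it changes each depth by at most $N$.
  Since automorphisms of $G$ fix $R$, the step changes $\delta$ by at most $N$.

  The sweep starting at $x_1$ has $\delta=1$, and the sweep starting at $x_m$ has
  $\delta\geq m-k$. Choose $m$ with $m/C-2>C+2+N$. By Lemma~\ref{lem:gap}, no sequence
  of steps leads from the first sweep to the second.
\end{proof}

\subsection{Undecidability}

One might still hope for an effective test that separates signatures like $\RW_k$
from signatures like $\CW_k$. There is none.

\begin{theorem}\label{thm:undec}
  It is undecidable whether a quantifier-free signature, given by terms defining
  its operations, has a finite basis.
\end{theorem}
\begin{proof}
  Let $(u_i,v_i)_{i\in I}$ be pairs of nonempty words over an alphabet $A$ disjoint
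  from $I$. For $w\in I^*$, write $u_w$ and $v_w$ for the corresponding
  concatenations. Whether $u_w=v_w$ for some nonempty $w$ is undecidable \cite{Post}.

  Let $P=I\sqcup A\sqcup\{\#,h_1,h_2\}$. For $w\in I^*$ and $z\in A^*$, let
  $\Gamma(w,z)$ be the $P$-graph consisting of two paths with label sequences
  $\#w_1\#w_2\cdots\#w_nh_1$ and $\#z_1\#z_2\cdots\#z_{n'}h_2$. It determines $w$
  and $z$. For $i\in I$ and a nonempty word $u\in A^*$, there is a quantifier-free
  operation $a_{i,u}$ taking each $\Gamma(w,z)$ to $\Gamma(wi,zu)$. It adds two fixed
  paths, joins their first vertices to the old vertices labelled $h_1$ and $h_2$
  respectively, and relabels those old vertices by $\#$.

  Take three copies $P_1,P_2,P_3$ of $P$ as sorts. The signature has the constant
  $\Gamma(\varepsilon,\varepsilon)$ in sorts $P_1$ and $P_2$, the operations
  $a_{i,u_i}$ on $P_1$ and $a_{i,v_i}$ on $P_2$, and the renamings $P_1\to P_3$ and
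  $P_2\to P_3$.

  If a variable occurs in a valid identity, then counting vertices shows that it
  occurs on both sides. Evaluating it at $\Gamma(\varepsilon,\varepsilon)$ shows that
  the sides are the same term. So the only nontrivial valid identities are closed,
  of sort $P_3$, and say that $\Gamma(w,u_w)=\Gamma(w,v_w)$. Up to symmetry there is
  one for each $w$ with $u_w=v_w$. No operation takes an argument of sort $P_3$, so
  none of them follows from the others. Powers of a solution are solutions.
  Therefore a finite basis exists exactly when there is no nonempty solution.
\end{proof}

\section{Conclusion}

The identities of quantifier-free graph operations can always be generated from
a finite list, provided that more operations of the same kind are admitted. The
rank-width operations need no such help, the clique-width operations on three or
more labels do, and no algorithm tells the two situations apart in general.

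Several matters are left open. Our axioms are all valid identities up to a size
obtained from Ramsey's theorem, and short explicit lists for small $k$ would be
more useful. We do not know whether exponentially many labels are needed in
Theorem~\ref{thm:qf}. Theorem~\ref{thm:undec} uses several sorts and composite
operations, and does not cover signatures consisting only of unrestricted disjoint
union and unary operations. We have not treated $\CW_1$ and $\CW_2$, directed
graphs, or relations of higher arity. Theorem~\ref{thm:connect}, however, holds for
every connectivity function, so we expect the method to apply to other decorated
cospans whose cuts have universal interfaces.

\appendix

\section{Connectivity Functions}
\label{app:branch}

We collect the standard notions used in Section~\ref{sec:basis}; see
\cite{RS,OS}.

A \define{connectivity function} on a finite set $X$ is an integer-valued function
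$f$ on its subsets such that $f(\emptyset)=0$, $f(Z)=f(\overline{Z})$, and
\[
  f(Z\cap Y)+f(Z\cup Y)\leq f(Z)+f(Y).
\]
The last condition is \define{submodularity}. Taking $Y=\overline{Z}$ shows that
$f\geq0$, and hence that $f(Z\cap Y)\leq f(Z)+f(Y)$. Replacing $Y$ by its complement
gives
\begin{equation}\label{eq:posi}
  f(Z\setminus Y)+f(Y\setminus Z)\leq f(Z)+f(Y).
\end{equation}

The \define{cut-rank} of a vertex set $Z$ in a graph is the rank over $\F$ of the
adjacency matrix between $Z$ and $\overline{Z}$. It is a connectivity function
\cite{OS}. So is its restriction to unions of blocks of a partition of the
vertices, regarded as a function of sets of blocks. Choosing a basis in each
$V_e$ and in $V_r$ puts the function of Section~\ref{sec:basis} in this form.

A \define{hierarchy} on a nonempty set $A$ is a family of subsets obtained by
starting with $A$ and repeatedly splitting sets into two nonempty parts, until
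only singletons remain unsplit. The nonempty intersections of its members with a
set $Y$ form a hierarchy on $A\cap Y$, its \define{trace}, provided that
$A\cap Y\neq\emptyset$. Hierarchies on two disjoint sets, together with the union
of those sets, form a hierarchy called their \define{join}. If one of the two sets
is empty, the join means the hierarchy on the other.

A \define{branch decomposition} of $X$ is a tree with leaf set $X$ whose other
nodes have degree three. Each edge splits the leaves into two sets, which are said
to be \define{displayed}. The \define{width} is the largest value of $f$ on a
displayed set. A decomposition displaying $A$ is the same as a pair of hierarchies
on $A$ and $\overline{A}$. Its displayed sets are the members of these hierarchies
and their complements. The \define{rank-width} of a graph is the least width of a
branch decomposition of its cut-rank function.

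\end{document}
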